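\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper, left=2.6cm, right=2.6cm, top=2.5cm, bottom=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\seqx}{\underline{x}}
\newcommand{\seqy}{\underline{y}}
\newcommand{\seqz}{\underline{z}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\M}{\overline{M}}

\makeatletter
\def\keywords{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that vague specification is asymptotic average shadowing}
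\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can and Trilles [arXiv:2411.01556] proved that Kamae's vague specification property and Gu's asymptotic average shadowing property are equivalent for every continuous self-map of a compact metric space. We prove this theorem in a few lines, by averaging one pointwise inequality on the space of sequences. We also give a direct proof of their result that minimal systems and proximal systems can have these properties. One construction yields both kinds of examples, and it needs neither $\dbar$-shadowing nor Besicovitch completeness.
\end{abstract}

\section{Introduction}

\keywords{\emph{Mathematics Subject Classification 2020.} Primary 37B65; Secondary 37B05, 37B10.}
\keywords{\emph{Key words.} vague specification, asymptotic average shadowing, pseudo-orbit, minimal shift, proximal shift.}

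Bowen's specification property \cite{Bowen} allows pieces of different orbits to be followed by a single orbit. Many relaxations of it are in use, and \cite{KLO} surveys them. An early one, the vague specification property, comes from Kamae's work on normal numbers \cite{Kamae}. Its place among the others was long unknown, and Downarowicz and Weiss \cite{DW} asked how it compares with weak specification. Can and Trilles \cite{CT} settled this by identifying Kamae's property with a form of shadowing due to Gu \cite{Gu}. The purpose of this note is to simplify the proof of their main theorem.

\begin{mainthm}[Can and Trilles]\label{thm_main}
For every topological dynamical system, the vague specification property and the asymptotic average shadowing property are equivalent.
\end{mainthm}

As in \cite{CT}, we show that the two properties concern the same sequences and ask for the same kind of tracing. The substantial step is to prove that a sequence whose one-step errors vanish on average spends almost all its time in any given neighborhood $\SU$ of the space of orbits.

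In \cite{CT} this is done by exhibiting nearby orbits. One metrizes the space of sequences and covers the orbits by balls, in order to fit inside $\SU$ a tube around the orbit segments of some length $k$. One then chooses a common modulus of continuity for $T,\dots,T^k$, finds runs of $k$ small errors, and controls their accumulation by a telescoping estimate. The two kinds of tracing are compared through an auxiliary pseudometric from \cite{KLO2}. The later papers \cite{BJK,CK} quote the theorem from \cite{CT}, and we know of no other proof.

We never look for a nearby orbit. The orbits are exactly the sequences all of whose errors are zero, so compactness gives a $k$ such that
\[
\mathbf 1_{X^\infty\setminus\SU}(\seqy)\le k\sum_{j=0}^{k-1}\rho(T(y_j),y_{j+1})\qquad\text{for every sequence }\seqy .
\]
Averaging this inequality along the shifts of a sequence completes the step. None of the devices listed above is needed, and we get a linear bound that holds for all sequences (Lemma \ref{lem_key}). The ingredients are classical. The compactness argument is the one behind Dini's theorem, and the orbit space is described through one-step errors in \cite{BJK}, for example, as an intersection of spaces of $\delta$-chains.

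The second theorem of \cite{CT} shows how weak vague specification is. It has the longest proof in that paper, and we shorten it too.

\begin{mainthm}[Can and Trilles]\label{thm_examples}
The vague specification property holds for some minimal shift space and for some proximal shift space. Both can be taken mixing and of positive topological entropy.
\end{mainthm}

The proof in \cite{CT} starts from two constructions in \cite{CKKK} that are known to have the $\dbar$-shadowing property. It translates $\dbar$-shadowing into average shadowing, proves separately for each construction that it is $\dbar$-complete, and applies a completeness criterion together with Theorem \ref{thm_main}. We use different examples, for which Kamae's definition can be checked directly. They are obtained by forcing longer and longer words to occur with bounded gaps. This is a familiar way to produce minimal shifts from strongly irreducible ones (see \cite{GTWZ}), and confining the modifications to sparse periodic sets is an idea we take from the proximal example of \cite{CKKK,CT}. What we add is to insert a word only where it is missing. For a vague pseudo-orbit, each round of insertions then affects a set of density zero.

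Section \ref{sec_prelim} fixes notation. Sections \ref{sec_po} and \ref{sec_tracing} contain the whole proof of Theorem \ref{thm_main}. Section \ref{sec_shifts} gives a criterion for vague specification in shift spaces, which Section \ref{sec_examples} uses to prove Theorem \ref{thm_examples}. Neither proof relies on a cited result. Section \ref{sec_app} records two consequences.

\section{Preliminaries}\label{sec_prelim}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Intervals of indices consist of integers. The \textbf{upper mean} of a bounded sequence of numbers $a_n\ge0$ is
\[
\M(a_n)=\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}a_n .
\]
It is monotone, subadditive and positively homogeneous, and $\M(a_{n+1})=\M(a_n)$. The \textbf{upper density} of $A\subseteq\N_0$ is $\dbar(A)=\M(\mathbf 1_A(n))$. We call $A$ \textbf{null} if $\dbar(A)=0$. A statement holds for \textbf{almost all} $n$ if the $n\in\N_0$ for which it fails form a null set, that is, if it holds on a set of asymptotic density one.

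The following form of Markov's inequality goes back to Koopman and von Neumann \cite{KvN}.

\begin{lemma}\label{lem_markov}
Let $0\le a_n\le1$. Then $\M(a_n)=0$ if and only if, for each $\vep>0$, we have $a_n<\vep$ for almost all $n$.
\end{lemma}

\begin{proof}
For $A=\{n:a_n\ge\vep\}$ we have $\vep\mathbf 1_A(n)\le a_n\le\vep+\mathbf 1_A(n)$, so $\vep\,\dbar(A)\le\M(a_n)\le\vep+\dbar(A)$.
\end{proof}

A \textbf{topological dynamical system} $(X,T)$ consists of a compact metric space $(X,\rho)$ and a continuous map $T\colon X\to X$, which need not be onto. We rescale $\rho$ so that $\rho\le1$. The space $X^\infty$ of sequences $\seqx=\{x_n\}_{n=0}^\infty$ in $X$ is compact in the product topology, and $S(\seqx)=\{x_{n+1}\}_{n=0}^\infty$ is the shift on it. The \textbf{orbit} of $z\in X$ is the sequence $\seqz_T=\{T^n(z)\}_{n=0}^\infty$. Thus the set of all orbits is
\begin{equation}\label{eq_gamma}
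\Gamma_T=\{\seqy\in X^\infty:\rho(T(y_j),y_{j+1})=0\text{ for all }j\in\N_0\}.
\end{equation}
The \textbf{Besicovitch pseudometric} is $\rho_B(\seqx,\seqy)=\M(\rho(x_n,y_n))$.

\section{Pseudo-orbits in topological dynamical systems}\label{sec_po}

Write $e(\seqx)=\M\bigl(\rho(T(x_n),x_{n+1})\bigr)$ for the mean error of $\seqx\in X^\infty$.

\begin{defi}
A sequence $\seqx\in X^\infty$ is an \textbf{asymptotic average pseudo-orbit} if $e(\seqx)=0$. It is a \textbf{vague pseudo-orbit} if, for each open set $\SU\subseteq X^\infty$ containing $\Gamma_T$, we have $S^n(\seqx)\in\SU$ for almost all $n$.
\end{defi}

The mean error bounds the time that a sequence spends away from the orbits.

\begin{lemma}\label{lem_key}
For every open set $\SU\supseteq\Gamma_T$ there is $k\in\N$ such that
\[
\dbar(\{n\in\N_0:S^n(\seqx)\notin\SU\})\le k^2e(\seqx)\qquad\text{for all }\seqx\in X^\infty .
\]
\end{lemma}

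\begin{proof}
The continuous functions $f_k(\seqy)=k\sum_{j=0}^{k-1}\rho(T(y_j),y_{j+1})$ are nonnegative and nondecreasing in $k$. By \eqref{eq_gamma}, they tend to infinity at each point outside $\Gamma_T$. So the increasing open sets $\{f_k>1\}$ cover the compact set $X^\infty\setminus\SU$, and one of them contains it. For this $k$ we have $\mathbf 1_{X^\infty\setminus\SU}\le f_k$. Hence the upper density in question is at most $\M(f_k(S^n(\seqx)))\le k^2e(\seqx)$.
\end{proof}

\begin{theorem}\label{thm_po}
The asymptotic average pseudo-orbits of $(X,T)$ are exactly its vague pseudo-orbits.
\end{theorem}

\begin{proof}
If $e(\seqx)=0$, then $\seqx$ is a vague pseudo-orbit by Lemma \ref{lem_key}. Conversely, let $\seqx$ be a vague pseudo-orbit. For each $\vep>0$ the set $\{\seqy:\rho(T(y_0),y_1)<\vep\}$ is open and contains $\Gamma_T$, so $\rho(T(x_n),x_{n+1})<\vep$ for almost all $n$. Lemma \ref{lem_markov} gives $e(\seqx)=0$.
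\end{proof}

\section{Tracing properties of topological dynamical systems}\label{sec_tracing}

\begin{defi}[\cite{Gu}]
A system $(X,T)$ has the \textbf{asymptotic average shadowing property} if each asymptotic average pseudo-orbit $\seqx$ admits a point $z\in X$ with $\rho_B(\seqz_T,\seqx)=0$.
\end{defi}

\begin{defi}[\cite{Kamae}]
A system $(X,T)$ has the \textbf{vague specification property} if each vague pseudo-orbit $\seqx$ admits a point $z\in X$ such that, for every $\vep>0$, we have $\rho(T^n(z),x_n)<\vep$ for almost all $n$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_po}, the two definitions range over the same sequences $\seqx$. By Lemma \ref{lem_markov} with $a_n=\rho(T^n(z),x_n)$, they impose the same condition on $z$.
\end{proof}

\section{Tracing properties of shift spaces}\label{sec_shifts}

We turn to Theorem \ref{thm_examples}. Give $\{0,1\}^\Z$ the left shift $\sigma$ and the metric $\rho(x,y)=2^{-\min\{|i|:x_i\ne y_i\}}$ for $x\neq y$. A \textbf{shift space} is a nonempty closed set $X\subseteq\{0,1\}^\Z$ with $\sigma(X)=X$. We write $x_I$ for the word that $x$ shows on a finite interval $I$. The \textbf{language} $\lang(X)$ is the set of all such words with $x\in X$, and $|u|$ is the length of a word $u$. Put $\dbar(x,y)=\dbar(\{n\in\N_0:x_n\ne y_n\})$.

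\begin{defi}
A sequence $w\in\{0,1\}^\Z$ is \textbf{almost admissible} for $X$ if, for each $r\in\N$, we have $w_{[n,n+r)}\in\lang(X)$ for almost all $n$.
\end{defi}

Translates and finite unions of null sets are null. So if $w$ is almost admissible and $\dbar(w,w')=0$, then $w'$ is almost admissible.

\begin{prop}\label{prop_criterion}
Let $X$ be a shift space. Suppose that for every almost admissible $w$ there is $z\in X$ with $\dbar(w,z)=0$. Then $(X,\sigma)$ has the vague specification property.
\end{prop}

\begin{proof}
Let $\{x^{(n)}\}_{n=0}^\infty$ be a vague pseudo-orbit. Put $w_n=x^{(n)}_0$ for $n\ge0$ and $w_n=0$ for $n<0$. For $r\in\N$, the conditions $y^{(r)}_j=y^{(r+j)}_0$, $|j|\le r$, define an open set of sequences $\{y^{(n)}\}_{n=0}^\infty\in X^\infty$ that contains $\Gamma_\sigma$. Therefore
\begin{equation}\label{eq_diag}
x^{(n)}_{[-r,r]}=w_{[n-r,n+r]}\qquad\text{for almost all }n .
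\end{equation}
As $r$ is arbitrary, $w$ is almost admissible. Take $z\in X$ with $\dbar(w,z)=0$. For each $r$, \eqref{eq_diag} remains true with $z$ in place of $w$, so $\rho(\sigma^n(z),x^{(n)})<2^{-r}$ for almost all $n$.
\end{proof}

\section{Examples of shift spaces with the vague specification property}\label{sec_examples}

\subsection{A common construction}

We say that a shift space $Y$ has \textbf{gap} $g\in\N_0$ if, for all $x,y\in Y$ and all integers $a<b$, some point of $Y$ agrees with $y$ on $[a,b)$ and with $x$ outside $[a-g,b+g)$. In other words, any word of $\lang(Y)$ can be written into any point of $Y$ at any place, disturbing at most $g$ further coordinates on each side. The full shift has gap $0$.

Let $Y$ have gap $g$ and let $\tau\in\lang(Y)$ be nonempty. Put $\ell=|\tau|+2g$ and fix an integer $q\ge3\ell$. A \textbf{window} is an interval of length $2q$. A window $W$ is \textbf{bad} for $x$ if $\tau$ does not occur in $x_W$. Define
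\[
Y'=\{x\in Y:\text{no window is bad for }x\},\qquad P_m=[mq-3\ell,mq),\qquad E=\bigcup_{m\in\Z}P_m .
\]

\begin{lemma}\label{lem_repair}
Every $x\in Y$ can be turned into a point of $Y'$ by changing only coordinates that lie both in $E$ and in a window that is bad for $x$. Moreover, $Y'$ is a shift space with gap $g+4q$.
\end{lemma}

\begin{proof}
Enumerate the windows and visit them in turn. Suppose that the visited window $W$ is bad for the current point. It contains some $P_m$. Staying in $Y$, write $\tau$ into the middle third of $P_m$, changing nothing outside that third. This destroys no occurrence of $\tau$, since an occurrence meeting the middle third would lie in $P_m\subseteq W$.

It follows that every window in which we act was already bad for $x$, and that each $P_m$ is used at most once. The points therefore converge. The limit belongs to $Y$ and shows $\tau$ in every window. This proves the first claim. In particular, the closed invariant set $Y'$ is nonempty.

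Now let $x,y\in Y'$ and $a<b$. Take $z\in Y$ that agrees with $y$ on $[a-2q,b+2q)$ and with $x$ outside $J=[a-2q-g,b+2q+g)$. A window that is bad for $z$ misses $[a,b)$ and meets $J$. The first claim, applied to $z$, thus gives a point of $Y'$ that agrees with $y$ on $[a,b)$ and with $x$ outside $[a-4q-g,b+4q+g)$.
\end{proof}

We iterate this step, starting from $X_0=\{0,1\}^\Z$ and $g_0=0$. Given $X_{k-1}$ with gap $g_{k-1}$, choose any nonempty word $\tau_k\in\lang(X_{k-1})$ and put $q_k=3\cdot4^k(|\tau_k|+2g_{k-1})$. Let $X_k$, $E_k$ and $g_k$ be the resulting $Y'$, $E$ and $g+4q$. The set $E_k$ occupies the last $4^{-k}q_k$ places of each interval $[(m-1)q_k,mq_k)$, so
\begin{equation}\label{eq_sparse}
|E_k\cap[0,N)|\le4^{-k}N\qquad\text{for all }N\in\N .
\end{equation}
By compactness, $X=\bigcap_kX_k$ is a shift space.

\begin{theorem}\label{thm_construction}
For every choice of the words $\tau_k$, the shift space $X$ has the vague specification property. It also has positive topological entropy and is mixing.
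\end{theorem}

\begin{proof}
Starting from any $w=w^{(0)}\in X_0$, use Lemma \ref{lem_repair} to turn $w^{(k-1)}$ into $w^{(k)}\in X_k$ for $k=1,2,\dots$. Let $D_k\subseteq E_k$ be the set of nonnegative coordinates changed at step $k$, and let $z$ be an accumulation point of the sequence $w^{(k)}$. Then $z\in X$, and $z$ agrees with $w$ on $\N_0\setminus\bigcup_kD_k$.

\emph{Vague specification.} Let $w$ be almost admissible for $X$. We show by induction that every $D_k$ is null. If $D_1,\dots,D_{k-1}$ are null, then $w^{(k-1)}$ is almost admissible. Every word of $\lang(X)$ of length $2q_k$ contains $\tau_k$. Hence the $n\ge0$ for which $[n,n+2q_k)$ is bad for $w^{(k-1)}$ form a null set. The bad windows then cover only a null subset of $\N_0$, and this subset contains $D_k$. Now \eqref{eq_sparse} gives, for every $K$,
\[
\dbar(w,z)\le\dbar\Bigl(\bigcup_{k>K}D_k\Bigr)\le\sum_{k>K}4^{-k}.
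\]
So $\dbar(w,z)=0$, and Proposition \ref{prop_criterion} applies.

\emph{Entropy.} By \eqref{eq_sparse}, at least $2N/3$ coordinates in $[0,N)$ lie in no $E_k$. On these coordinates $z$ agrees with the arbitrary sequence $w$. Thus $\lang(X)$ has at least $2^{2N/3}$ words of length $N$, and the entropy is at least $\frac23\log2$.

\emph{Mixing.} Let $u,v\in\lang(X)$ and choose $K$ with $4^K>|u|+|v|$. For each $n\ge|u|+g_K$, some point of $X_K$ shows $u$ at position $0$ and $v$ at position $n$. For $k>K$, the set $E_k$ is periodic of density $4^{-k}$, so one of its translates misses these $|u|+|v|$ coordinates. By shift invariance, Lemma \ref{lem_repair} also holds for translates of $E_k$. Carry out the steps $k>K$ with these translates and take an accumulation point. It lies in $X$ and still shows $u$ at $0$ and $v$ at $n$.
\end{proof}

\subsection{The minimal and the proximal example}

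Recall that $X$ is \textbf{minimal} if every orbit is dense, and \textbf{proximal} if $\liminf_{n\to\infty}\rho(\sigma^n(x),\sigma^n(y))=0$ for all $x,y\in X$.

\begin{proof}[Proof of Theorem \ref{thm_examples}]
By Theorem \ref{thm_construction}, it remains to choose the words $\tau_k$.

For the minimal example, let $\tau_k\in\lang(X_{k-1})$ contain every word of $\lang(X_{k-1})$ of length $k$. Such a word exists, because the gap property lets us write these words far apart into one point of $X_{k-1}$. Each word of $\lang(X)$ then occurs in some $\tau_k$, and hence with bounded gaps in every point of $X$. So $X$ is minimal.

For the proximal example, let $\tau_k=0^k$. This is allowed since, by induction, the zero sequence belongs to every $X_k$. Let $x,y\in X$ and $k\in\N$. The word $\tau_{2q_k}=0^{2q_k}$ occurs in $x$ arbitrarily far to the right. Inside each interval where it occurs, $y$ shows $0^k$. Thus $x$ and $y$ agree on arbitrarily long intervals arbitrarily far to the right, and $X$ is proximal.
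\end{proof}

\begin{remark}
The shift spaces in \cite{CT} are one-sided. To get one-sided examples, project $X$ onto its nonnegative coordinates. This preserves the language, minimality and proximality. The proof of Proposition \ref{prop_criterion} applies to the projection if we use the conditions $y^{(0)}_j=y^{(j)}_0$, $0\le j\le r$, which give $x^{(n)}_{[0,r]}=w_{[n,n+r]}$ in place of \eqref{eq_diag}.
\end{remark}

\section{Applications}\label{sec_app}

\subsubsection*{The question of Downarowicz and Weiss}

The answer given in \cite{CT} follows from the two theorems and earlier results. Weak specification implies asymptotic average shadowing \cite[Theorem 18]{KLO2}, so by Theorem \ref{thm_main} it implies vague specification. A shift space of positive entropy with weak specification is neither minimal nor proximal (see \cite{KLO,CKKK}), so by Theorem \ref{thm_examples} the converse fails.

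\subsubsection*{Average shadowing and completeness}

A sequence $\seqy\in X^\infty$ is a \textbf{$\delta$-average pseudo-orbit} if there is $N$ such that the errors $\rho(T(y_n),y_{n+1})$ have average less than $\delta$ over every finite interval of at least $N$ indices. Blank's \textbf{average shadowing property} \cite{Blank} asks that for each $\vep>0$ there be $\delta>0$ such that every $\delta$-average pseudo-orbit is at $\rho_B$-distance less than $\vep$ from some orbit. A system is \textbf{Besicovitch complete} if the pseudometric space $(\Gamma_T,\rho_B)$ is complete.

For surjective systems, \cite[Theorem 3]{CT} states that these two properties together are equivalent to asymptotic average shadowing. Their necessity is quoted there from earlier work, and their sufficiency is proved by way of chain mixing. Theorem \ref{thm_po} gives sufficiency without chain mixing or surjectivity. The intermediate conclusion below, that $\seqx$ can be traced with arbitrarily small error, is the weak asymptotic average shadowing studied by Wu, Oprocha and Chen \cite{WOC}.

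\begin{prop}
A Besicovitch complete system with the average shadowing property has the asymptotic average shadowing property.
\end{prop}

\begin{proof}
Let $e(\seqx)=0$ and $\vep>0$. Take $\delta$ from the average shadowing property and an integer $N>2/\delta$. Define $\seqy$ by $y_{jN+i}=T^i(x_{jN})$ for $j\in\N_0$ and $0\le i<N$. Among any $n\ge N$ consecutive errors of $\seqy$, at most $2n/N$ are nonzero. So $\seqy$ is a $\delta$-average pseudo-orbit and lies within $\vep$ of an orbit.

The set $\SU=\{\underline v\in X^\infty:\rho(v_i,T^i(v_0))<\vep\text{ for }0\le i<N\}$ is open and contains $\Gamma_T$. By Theorem \ref{thm_po}, the set $A=\{n:S^n(\seqx)\notin\SU\}$ is null. We have $\rho(x_n,y_n)<\vep$ outside the null set $A+[0,N)$, so $\rho_B(\seqx,\seqy)\le\vep$.

Since $\vep$ was arbitrary, some sequence of orbits converges to $\seqx$ in $\rho_B$. This sequence is Cauchy, so it has a limit $\seqz_T\in\Gamma_T$, and $\rho_B(\seqz_T,\seqx)=0$.
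\end{proof}

\begin{thebibliography}{GTWZ21}

\bibitem[BJK25]{BJK}
D.~Bulda\u{g}, B.~Jacelon and D.~Kwietniak.
Even the vague specification property implies density of ergodic measures.
arXiv:2501.17820, 2025.

\bibitem[Bla88]{Blank}
M.~L. Blank.
Metric properties of $\vep$-trajectories of dynamical systems with stochastic behaviour.
\emph{Ergodic Theory Dynam. Systems} 8 (1988), 365--378.

\bibitem[Bow71]{Bowen}
R.~Bowen.
Periodic points and measures for Axiom A diffeomorphisms.
\emph{Trans. Amer. Math. Soc.} 154 (1971), 377--397.

\bibitem[CK26]{CK}
M.~E. Can and M.~Kulczycki.
The interplay between partial specification, average shadowing, and Besicovitch completeness.
arXiv:2604.13189, 2026.

\bibitem[CKKK25]{CKKK}
M.~E. Can, J.~Konieczny, M.~Kupsa and D.~Kwietniak.
Minimal and proximal examples of $\dbar$-stable and $\dbar$-approachable shift spaces.
\emph{Ergodic Theory Dynam. Systems} 45 (2025), 396--426.

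\bibitem[CT24]{CT}
M.~E. Can and A.~Trilles.
On the weakness of the vague specification property.
arXiv:2411.01556, 2024.

\bibitem[DW24]{DW}
T.~Downarowicz and B.~Weiss.
Lifting generic points.
\emph{Ergodic Theory Dynam. Systems} 44 (2024), 2565--2580.

\bibitem[GTWZ21]{GTWZ}
E.~Glasner, T.~Tsankov, B.~Weiss and A.~Zucker.
Bernoulli disjointness.
\emph{Duke Math. J.} 170 (2021), 615--651.

\bibitem[Gu07]{Gu}
R.~Gu.
The asymptotic average shadowing property and transitivity.
\emph{Nonlinear Anal.} 67 (2007), 1680--1689.

\bibitem[Kam76]{Kamae}
T.~Kamae.
Normal numbers and ergodic theory.
In \emph{Proceedings of the Third Japan--USSR Symposium on Probability Theory}, Lecture Notes in Math. 550, Springer, 1976, 253--269.

\bibitem[K{\L}O16]{KLO}
D.~Kwietniak, M.~{\L}\k{a}cka and P.~Oprocha.
A panorama of specification-like properties and their consequences.
\emph{Contemp. Math.} 669 (2016), 155--186.

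\bibitem[K{\L}O17]{KLO2}
D.~Kwietniak, M.~{\L}\k{a}cka and P.~Oprocha.
Generic points for dynamical systems with average shadowing.
\emph{Monatsh. Math.} 183 (2017), 625--648.

\bibitem[KvN32]{KvN}
B.~O. Koopman and J.~von Neumann.
Dynamical systems of continuous spectra.
\emph{Proc. Natl. Acad. Sci. USA} 18 (1932), 255--263.

\bibitem[WOC16]{WOC}
X.~Wu, P.~Oprocha and G.~Chen.
On various definitions of shadowing with average error in tracing.
\emph{Nonlinearity} 29 (2016), 1942--1972.

\end{thebibliography}
\end{document}
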